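\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\loc}{{\rm loc}}
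\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Time reversal, planarity and the bulk-edge correspondence\\ for arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The K-theoretic proofs of the bulk-edge correspondence for magnetic Schr\"odinger operators require a resolvent which is locally compact up to the boundary. This fails already for Neumann conditions on irregular domains, and we determine what happens without it. In the plane we prove Hatsugai's relation on every open set, at every energy of a bulk gap for which the edge index is defined. The result covers Neumann conditions and a general class of semibounded, local, time-reversal invariant boundary conditions. For a bounded sample of any shape, we show that the spectrum is dense in a topological gap up to an error of the order of the inverse inradius. The second main result is that planarity cannot be dispensed with. For any energy between two Landau levels we construct an arbitrarily thin slab in $\RM^3$, flat away from its edge, on which the Neumann Laplacian with constant magnetic field has no spectrum near that energy. Thus the correspondence can fail for a non-negative scalar operator with a classical boundary condition.
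\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional insulator carries an integer $\sigma_b$, the Hall conductance of its Fermi projection. When the material is terminated, a second integer $\sigma_e$ counts the net number of channels which run along the edge at the Fermi energy. The bulk-edge correspondence is the assertion that
\begin{equation}\label{eq:hatsugai}
\sigma_e=\sigma_b
\end{equation}
however the termination is made \cite{Halperin,Hatsugai}. Following Kellendonk and Stoiber \cite{KSt} we call \eqref{eq:hatsugai} Hatsugai's relation. Its most visible consequence is that a gap with $\sigma_b\neq0$ is filled by edge spectrum.

For a differential operator a termination is a domain together with a self-adjoint extension, and \eqref{eq:hatsugai} does depend on that choice. Violations are known for Dirac and shallow water operators \cite{TDV,GJT,JT,BCLRS}. They were explained in \cite{KSt} by a $K_1$-class built from von Neumann unitaries, and Bal \cite{Bal} has since computed $\sigma_e$ from symbols for elliptic systems on a half-plane. These operators are unbounded from below. For the Hamiltonian of the quantum Hall effect,
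\begin{equation}\label{eq:bulk}
H=-(\nabla-\imath A)^2+V\qquad\text{on }L^2(\RM^2),
\end{equation}
the relation was proved on the Dirichlet half-plane in \cite{KSB}. By \cite{KSt} it holds for every half-plane realization $\hat H$ which is bounded from below and resolvent-affiliated, which means that the resolvent lies in the half-space $C^*$-algebra. Curved boundaries can be treated with Roe algebras \cite{Kubota,LT1,LT2,MS}. There Ludewig and Thiang \cite{LT2} isolate three sufficient conditions on $\hat H$: non-negativity, finite propagation speed, and a compact embedding of the operator domain.

In all of these results for \eqref{eq:bulk} the resolvent of $\hat H$ is locally compact up to the boundary. This is a real restriction. The Neumann Laplacian of a bounded planar domain can have any closed subset of $[0,\infty)$ as its essential spectrum \cite{HSS}. The restriction is also central to the method. If infinitely many states below the Fermi energy are available on a bounded piece of the boundary, then they have room to form a second, semi-infinite insulator whose edge channels cancel those of the first. We call the energies of such states the \emph{local essential spectrum} $\spec_\loc(\hat H)$. The edge invariant is defined at precisely those energies of a bulk gap which lie outside of this set, but the usual exact sequence does not compute it.

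This article decides whether \eqref{eq:hatsugai} survives in that situation. We consider \emph{reciprocal} boundary conditions, that is, conditions given by a semibounded local form which is invariant under complex conjugation before the magnetic field is switched on (Definition~\ref{def:reciprocal}). The reader may think of the Neumann condition on an arbitrary open set. Here is the first result, for a boundary contained in a strip. Theorem~\ref{th:hatsugai} in the main text covers all open sets.

\begin{theorem}\label{th:A}
Let $\Omega\subset\RM^2$ be any open set with $\{x_2>1\}\subset\Omega\subset\{x_2>-1\}$, and let $\hat H$ be a reciprocal realization on $\Omega$ which coincides with $H$ on $\{x_2>1\}$. Then Hatsugai's relation holds at every energy $E\notin\spec(H)\cup\spec_\loc(\hat H)$. Every gap of $H$ with non-zero Chern number is contained in the essential spectrum of $\hat H$.
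\end{theorem}

There is a quantitative counterpart which applies in particular to all bounded samples. This is Theorem~\ref{th:finite} below.

\begin{theorem}\label{th:B}
There is an absolute constant $C$ with the following property. Let $V\geq0$, and let $\Omega\subset\RM^2$ be an open set such that both $\Omega$ and its complement contain a disc of radius $\varrho$. Let $\hat H$ be the Neumann realization of \eqref{eq:bulk} on $\Omega$. If $E$ lies in a gap of $H$ with non-zero Chern number, then
$$\dist\big(E,\spec(\hat H)\cup\spec(H)\big)\leq C\sqrt E/\varrho .$$
\end{theorem}

On lattices, where compactness is automatic, gap filling under a condition on large balls is due to Drouot and Zhu \cite{DZ}.

One might expect these theorems to follow from locality and positivity alone, and therefore to hold for samples of small positive thickness. That is not so. The following is Theorem~\ref{th:slab}.

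\begin{theorem}\label{th:C}
Let $B>0$ and let $E$ lie strictly between two consecutive Landau levels. There is a connected open set $\Omega\subset\RM\times(-D,\infty)\times\RM$ of arbitrarily small height, periodic along its edge and equal to a flat slab for $x_2>D$, such that $E$ is not in the spectrum of the Neumann Laplacian on $\Omega$ with constant magnetic field $(0,0,B)$.
\end{theorem}

To our knowledge this is the first violation of the bulk-edge correspondence by the Landau Hamiltonian with a time-reversal invariant boundary condition.

Let us indicate the proofs. Without compactness one has $\sigma_e=\sigma_b+\sigma_{cor}$, where $\sigma_{cor}$ is a Fredholm index carried by the local essential spectrum below $E$. This index is odd under time reversal. We therefore compare $\hat H$ with its complex conjugate, in the spirit of the relative invariants of \cite{KSt}. The two operators need not be comparable in the sense of that paper, since the field does not vanish at the boundary and infinitely many loops in $\Omega$ may enclose a fixed flux. Here the topology of the plane enters. A hole of a planar domain can be surrounded by curves inside the domain, and modulo compact operators such curves decouple their interior. On what remains of a thin neighborhood of the boundary, the vector potential is almost a gradient. This gives $\sigma_{cor}=-\sigma_{cor}$. In three dimensions there is no such decoupling, and we exploit this by folding the missing half of the Landau plane into a strip of finite width.

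Section~\ref{sec:realizations} introduces the operators and algebras, and Section~\ref{sec:invariants} the correction term. The planar theorems are proved in Section~\ref{sec:planar}. Section~\ref{sec:examples} shows that reciprocity and planarity are both needed. Throughout, the wave functions are scalar and $\sigma_e$ is the index pairing of the usual edge unitary. We do not claim a trace formula for the edge current, for which additional summability would be required.

\section{Reciprocal realizations and their resolvents}\label{sec:realizations}

We fix a continuous vector potential $A:\RM^2\to\RM^2$ and a real potential $V\in L^\infty(\RM^2)$. After a shift of the energy, $V\geq0$ and the Fermi energy $E$ is positive. Forms are antilinear in the first argument, and $q[u]=q(u,u)$. We write $N_r(Z)$ for the open $r$-neighborhood of a set $Z$, and $\overline T$ for the operator $u\mapsto\overline{T\bar u}$.

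\subsection{Reciprocal boundary conditions}

Let $\Omega\subset\RM^2$ be open. By $W^{1,\infty}(\Omega)$ we mean the bounded functions with bounded gradient. They need not extend continuously to the boundary. The space $H^1_c(\Omega)$ consists of the $H^1$-functions with compact support in $\Omega$.

\begin{definition}\label{def:reciprocal}
A reciprocal boundary condition on $\Omega$ consists of
\begin{enumerate}
\item[(i)] a real vector field $b\in L^\infty_\loc(\Omega,\RM^2)$;
\item[(ii)] a vector space $\Dd\supset H^1_c(\Omega)$ of boundedly supported functions $u\in H^1_\loc(\Omega)$ with $u$ and $(\nabla-b)u$ square integrable, which is invariant under complex conjugation and under multiplication by $W^{1,\infty}(\Omega)$;
\item[(iii)] a non-negative form $w$ on $\Dd$ with $w[\bar u]=w[u]$ and $w(u,fv)=w(\bar fu,v)$ for all $f\in W^{1,\infty}(\Omega)$.
\end{enumerate}
Put $\nabla_{A,b}=\nabla-\imath A-b$. If the form
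$$q[u]=\norm{\nabla_{A,b}u}^2+w[u],\qquad u\in\Dd,$$
is closable, then the self-adjoint operator $\hat H$ of its closure is called a reciprocal realization. It coincides with $H$ on an open set $U\subset\Omega$ if $b=0$ on $U$ and $w(u,v)=\int V\bar uv$ for all $u\in H^1_c(U)$, $v\in\Dd$.
\end{definition}

The complex conjugate of $\hat H$ is the realization with the same boundary condition and vector potential $-A$. The bulk operator $H$ is itself a reciprocal realization on $\RM^2$.

\begin{example}
Let $b=0$ and $w[u]=\int V\abs u^2$. The smallest and the largest choice of $\Dd$ give the Dirichlet and the Neumann realization on an arbitrary open set. Mixed conditions are obtained by requiring $u$ to vanish in a neighborhood of a closed part of $\partial\Omega$. If $\Omega$ and $b$ are smooth up to the boundary, with outer normal $n$, then
$$\norm{\nabla_{A,b}u}^2=\norm{(\nabla-\imath A)u}^2+\int_\Omega(\abs b^2+{\rm div}\,b)\abs u^2-\int_{\partial\Omega}b\cdot n\,\abs u^2 .$$
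Hence Robin conditions of either sign are included. The choice $b=\nabla\psi/\psi$, with any smooth $\psi>0$ on $\Omega$, produces the potential $\Delta\psi/\psi$, which may oscillate without bound at $\partial\Omega$.
\end{example}

\subsection{Comparison of resolvents}

Write $R=(H+1)^{-1}$ and $\hat R=(\hat H+1)^{-1}$. Bounded functions of $\hat H$ are extended by zero to $L^2(\RM^2)$. We say that a property holds \emph{near $\partial\Omega$} if it holds almost everywhere on $O\cap\Omega$ for some open set $O\supset\partial\Omega$.

\begin{lemma}\label{lem:rellich}
If $f\in L^\infty(\RM^2)$ has bounded support and vanishes near $\partial\Omega$, then $f\hat R$ is compact.
\end{lemma}
\begin{proof}
The restriction of $f$ to $\Omega$ vanishes outside of a compact subset of $\Omega$. On a neighborhood of that set $A$ and $b$ are bounded, so the form norm controls the $H^1$-norm and Rellich's theorem applies.
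\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\hat H$ be a reciprocal realization and consider one of the following situations.
\begin{enumerate}
\item[(i)] $R'=\hat R$, $f\in W^{1,\infty}(\Omega)$ and $m=\nabla f$.
\item[(ii)] $R'=\overline{\hat R}$, $f\in W^{1,\infty}(\Omega)$ has bounded support and $m=\nabla f-2\imath Af$.
\item[(iii)] $R'=R$, $f\in W^{1,\infty}(\RM^2)$ is supported in an open set on which $\hat H$ coincides with $H$, and $m=\nabla f$.
\end{enumerate}
Then $\norm{fR'-\hat Rf}\leq\norm m_\infty$. In cases (i) and (ii), if $m$ has bounded support and $\abs m\leq\epsilon$ near $\partial\Omega$, then the essential norm of $fR'-\hat Rf$ is at most $\epsilon$.
\end{lemma}
\begin{proof}
Let $q'$ and $\nabla'$ be the form and the gradient belonging to $R'$. In each case one has, on the cores of the two forms,
$$\nabla_{A,b}(fu)=f\nabla'u+mu,\qquad \nabla'(\bar fv)=\bar f\nabla_{A,b}v+\bar mv .$$
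For $M>\norm f_\infty$ the function $h=(M^2-\abs f^2)^{1/2}$ lies in $W^{1,\infty}$ and $w[fu]+w[hu]=M^2w[u]$. Thus $f$ and $\bar f$ act boundedly between the two form domains. The contributions of $w$ cancel in
$$q(v,fu)-q'(\bar fv,u)=\langle\nabla_{A,b}v,mu\rangle-\langle\bar mv,\nabla'u\rangle ,$$
and this identity extends to the closures. Taking $u$ and $v$ in the ranges of $R'$ and $\hat R$ gives
$$fR'-\hat Rf=(\nabla_{A,b}\hat R)^*\,mR'-\hat R\,m\cdot\nabla'R' .$$
By the spectral theorem $\nabla_{A,b}\hat R$ and $\nabla'R'$ have norm at most $\frac12$, which proves the first claim. For the second, split $m$ into a part bounded by $\epsilon$ and a part which vanishes near $\partial\Omega$. The latter contributes a compact operator by Lemma~\ref{lem:rellich}.
\end{proof}

Such estimates pass to spectral projections in the usual way. We state this at the energy $E=1$, to which a dilation will always reduce us.

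\begin{lemma}\label{lem:sylvester}
Let $0<\gamma\leq1$, and let $\rho,\rho'$ be positive contractions in a $C^*$-algebra whose spectra contain no number $(1+\lambda)^{-1}$ with $\abs{\lambda-1}<\gamma$. Their spectral projections $p,p'$ for $(\frac12,1]$ satisfy $\norm{fp'-pf}\leq3\gamma^{-1}\norm{f\rho'-\rho f}$ for every element $f$.
\end{lemma}
\begin{proof}
Both spectra have distance at least $\gamma/6$ from $\frac12$. Write $p=\frac12+\frac1{2\pi}\int(\rho-\frac12+\imath s)^{-1}ds$ as a principal value, and likewise $p'$. The resolvent identity gives the constant $\frac1{2\pi}\int(s^2+\gamma^2/36)^{-1}ds=3/\gamma$.
\end{proof}

\subsection{Observable algebras}

An operator $T$ on $L^2(\RM^2)$ has finite propagation if, for some $r$, one has $1_KT1_{K'}=0$ whenever $\dist(K,K')>r$. Let $\Bb$ be the norm closure of the bounded operators of finite propagation. It contains $L^\infty(\RM^2)$. We use two standard facts.
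\begin{enumerate}
\item[(B1)] If $\norm{[e^{\imath\xi\cdot x},T]}\to0$ as $\xi\to0$, then $T\in\Bb$. Indeed, $T$ is then the limit of averages of $e^{\imath\xi\cdot x}Te^{-\imath\xi\cdot x}$ against Fej\'er kernels, and these have finite propagation.
\item[(B2)] For $T\in\Bb$, the norm $\norm{[f,T]}$ tends to zero with the Lipschitz constant of $f$. For finite propagation this follows by cutting $T$ into finitely many block diagonals with respect to the unit squares.
\end{enumerate}
The locally compact operators in $\Bb$, for which $1_KT$ is compact for every bounded $K$, form a closed ideal $\Aa$. We write $\pi:\Bb\to\Bb/\Aa$ for the quotient map. For $Z\subset\RM^2$ the operators supported near $Z$ form the closed ideal
$$\Bb(Z)=\{T\in\Bb:\ \norm{(1-1_{N_r(Z)})T}\to0\text{ as }r\to\infty\}.$$
If $Z$ is a Borel set, then $[1_Z,T]\in\Bb(\partial Z)$ for all $T\in\Bb$.

Now fix a closed set $Y\supset\partial\Omega$, which describes the location of the edge. The edge algebra is
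$$\Ee=\Aa\cap\Bb(Y).$$

\begin{lemma}\label{lem:local}
One has $R\in\Aa$, and $\hat R\in\Bb$ for every reciprocal realization. If $\hat H$ coincides with $H$ on $\Omega\setminus Y$, then
\begin{equation}\label{eq:local}
\hat R-1_\Omega R1_\Omega\in\Bb(Y).
\end{equation}
\end{lemma}
\begin{proof}
The first claims follow from (B1), Lemma~\ref{lem:comparison}(i) and Lemma~\ref{lem:rellich}. Let $f_r$ be $1_\Omega$ times the function $r^{-1}\dist(x,Y)-1$ truncated to $[0,1]$. It is $r^{-1}$-Lipschitz and supported in $\Omega\setminus Y$. Modulo $\Bb(Y)$ we have $\hat R\equiv\hat Rf_r$ and $1_\Omega R1_\Omega\equiv f_rR$. By Lemma~\ref{lem:comparison}(iii) the difference in \eqref{eq:local} is therefore within $1/r$ of $\Bb(Y)$, for every $r$.
\end{proof}

Relation \eqref{eq:local} says that $H$ is the bulk operator of $\hat H$. The counterpart of resolvent-affiliation would be $\hat R\in\Aa$. Its failure is measured by the following set.

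\begin{definition}
The local essential spectrum $\spec_\loc(\hat H)$ consists of all $\lambda\geq0$ for which $(1+\lambda)^{-1}$ belongs to the spectrum of $\pi(\hat R)$.
\end{definition}

It is a closed subset of the essential spectrum. For $E\notin\spec(H)$, relation \eqref{eq:local} shows that $E\notin\spec_\loc(\hat H)$ if and only if $f(\hat H)\in\Ee$ for all continuous $f$ supported close enough to $E$. In the terminology of \cite{KSt} this says that $\hat H-E$ is invertible modulo $\Ee$, which is the condition under which the edge class is defined.

\section{Edge invariants without resolvent-affiliation}\label{sec:invariants}

In this section $\hat H$ may be any non-negative self-adjoint operator on $L^2(\Omega)$ which satisfies \eqref{eq:local}.

\subsection{Bulk and edge indices}

Transport along the edge is measured across the boundary of a Borel set $W\subset\RM^2$. We assume that $W$ is \emph{transversal} to $Y$, meaning that $N_r(\partial W)\cap N_r(Y)$ is bounded for all $r$. Then
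\begin{equation}\label{eq:compact}
\Ee\cap\Bb(\partial W)\subset\KM,
\end{equation}
where $\KM$ denotes the compact operators. Let $a\in\Bb$ satisfy $0\leq a\leq1$ and $a^2-a\in\Ee$. The unitary $e^{-2\pi\imath a}$ lies in $1+\Ee$ and commutes with $1_W$ modulo $\KM$, so we can set
$$\sigma(a)=\Ind\big(1_We^{-2\pi\imath a}1_W+1-1_W\big).$$
By linear homotopy, $\sigma(a)$ depends only on $a$ modulo $\Ee$.

Let $E\notin\spec(H)\cup\spec_\loc(\hat H)$, and let $\Delta\ni E$ be an open interval which avoids both sets. Choose a continuous $g:\RM\to[0,1]$ which is $1$ to the left of $\Delta$ and $0$ to the right. Then $P=g(H)$ is the bulk Fermi projection. Put
$$a=g(\hat H),\qquad a_b=1_\Omega P1_\Omega\in\Aa .$$
Since $1_\Omega$ is central modulo $\Bb(Y)$, relation \eqref{eq:local} and the functional calculus give $a-a_b\in\Bb(Y)$ and $a_b^2-a_b\in\Ee$. Moreover $\pi(a)$ is a projection, so also $a^2-a\in\Ee$.

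\begin{definition}
The edge index and the bulk index at energy $E$ are $\sigma_e=\sigma(a)$ and $\sigma_b=\sigma(a_b)$. The Chern number $\Ch(P)$ is the bulk index for $\Omega=\{x_2>0\}$, $Y=\partial\Omega$ and $W=\{x_1>0\}$.
\end{definition}

The edge index does not depend on $g$, again by linear homotopy. Up to a sign convention, $\Ch(P)$ is the Hall conductance of \cite{BES,ASS}, and its modulus is $N$ for the projection onto $N$ Landau levels, see \cite{Kitaev,LT2,MS}. If $Y$ is a horizontal strip and $\Omega\setminus Y$ is the half-plane above it, then $a_b$ differs from its half-plane version by an element of $\Ee$. Hence $\sigma_b=\Ch(P)$ for $W=\{x_1>0\}$. For other geometries, $\sigma_b$ is expressed through $\Ch(P)$ and an intersection number in \cite{MS}.

It will be more convenient to compute these indices by threading a flux through the cut, as in Laughlin's argument. A \emph{switch function} is a Lipschitz function $t:\RM^2\to[0,1]$ which equals $1_W$ outside of some $N_r(\partial W)$. Switch functions with arbitrarily small Lipschitz constant exist, for example $\max(0,1-\delta\,\dist(x,W))$.

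\begin{lemma}\label{lem:laughlin}
Let $a\in\Bb$ with $0\leq a\leq1$ and $a^2-a\in\Ee$. Let $\delta>0$ be such that $\norm{[e^{2\pi\imath t},a]}\leq\frac14$ for all $\delta$-Lipschitz switch functions $t$. Then for all those $t$ the operator $1+(e^{2\pi\imath t}-1)a$ is Fredholm with index $\sigma(a)$.
\end{lemma}

Such a $\delta$ exists by (B2). Identities of this kind are well known, compare \cite[Appendix C]{Kitaev}. A proof is given in Appendix~\ref{sec:appendix}, together with the invariance of $\Ch(P)$ under rotations and translations of the coordinates.

\subsection{The correction term}

\begin{proposition}\label{prop:correction}
Let $E\notin\spec(H)\cup\spec_\loc(\hat H)$, and let $v=e^{2\pi\imath t}$ for a switch function $t$ with sufficiently small Lipschitz constant. Then
$$\sigma_e=\sigma_b+\sigma_{cor},\qquad\sigma_{cor}=\Ind\big(1+(v-1)(a-a_b)\big).$$
The integer $\sigma_{cor}$ depends only on the projection $\pi(a)$.
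\end{proposition}
\begin{proof}
We have
$$\big(1+(v-1)a_b\big)\big(1+(v-1)(a-a_b)\big)=1+(v-1)a+(v-1)a_b(v-1)(a-a_b).$$
The last term is compact by \eqref{eq:compact}, because $v-1\in\Bb(\partial W)$, $a_b\in\Aa$ and $a-a_b\in\Bb(Y)$. Lemma~\ref{lem:laughlin} now gives the formula. The operator $a-a_b$ is a lift of $\pi(a)$ to $\Bb(Y)$. Any two such lifts differ by an element of $\Ee$, whose product with $v-1$ is compact.
\end{proof}

If $\hat R$ is locally compact, then $\pi(a)=0$ and we recover the known form of Hatsugai's relation. The task of the next section is to evaluate $\sigma_{cor}$ when $\pi(a)\neq0$.

\section{Bulk-edge correspondence for planar domains}\label{sec:planar}

\subsection{A gauge near the boundary}

The following lemma is the only place where the topology of the plane is used. It divides the boundary inside a rectangle into two parts. One part is enclosed, and is cut off by a function $\zeta$ which varies only in the interior of $\Omega$. Near the other part $A$ is almost a gradient.

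\begin{lemma}\label{lem:gauge}
Let $\Omega\subset\RM^2$ be open, $Q$ a bounded open rectangle and $\epsilon>0$. There are a Borel function $\zeta:\RM^2\to[0,1]$, an open set $S\subset Q$ and $\theta\in C^1(S,\RM)$ such that:
\begin{enumerate}
\item[(i)] $1-\zeta$ has bounded support, $\zeta$ is smooth on $\Omega$, and its gradient there has compact support in $\Omega$;
\item[(ii)] near $\partial\Omega$, the function $\zeta$ takes only the values $0$ and $1$ and equals $1$ outside of $Q$;
\item[(iii)] $\zeta$ vanishes in a neighborhood of $(\Omega\cap Q)\setminus S$;
\item[(iv)] $\abs{\nabla\theta-A}\leq\epsilon$ on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth $A_1$ with $\abs{A-A_1}\leq\epsilon/2$ on $\overline Q$, and put $M=\sup_Q\abs{{\rm curl}\,A_1}$. Let $K=\RM^2\setminus\Omega$. On the sphere $\SM^2=\RM^2\cup\{\infty\}$ consider the compact set $Z=K\cup(\SM^2\setminus Q)$, and let $F$ be its connected component containing $\SM^2\setminus Q$. The open set $G=\SM^2\setminus F$ satisfies $\Omega\cap Q\subset G\subset Q$. Choose a finite union $C_0\subset G$ of closed squares such that
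$$M\sqrt{\abs{G\setminus C_0}/\pi}\leq\epsilon/2 .$$

Only finitely many components of $G$ meet $C_0$. Let $G_0$ be the union of those among them whose boundary lies in $K$. Any other such component $G'$ has a boundary point $y\in\Omega$. As $\partial G'\subset F\subset Z$, we have $y\in\partial Q$. The intersection of $Q$ with a small disc around $y$ is a convex subset of $\Omega\cap Q$ which meets $G'$, so it lies in $G'$. Therefore each square of $C_0$ in $G'$ can be joined to $y$ by a path which stays in $G'$ except for its endpoint. Let $C$ be the union of all these squares and paths, and set
$$S=G\setminus(C\cup G_0).$$
This is an open subset of $G\setminus C_0$. Its complement $F\cup C\cup G_0$ in the sphere is connected, since every path ends in $F$ and every component of $G_0$ has its boundary in $F$. Hence all components of $S$ are simply connected.

The Biot--Savart field
$$A_2(x)=\frac1{2\pi}\int_S\frac{(x-y)^\perp}{\abs{x-y}^2}\,{\rm curl}\,A_1(y)\,dy,\qquad (x_1,x_2)^\perp=(-x_2,x_1),$$
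is continuous, and $\abs{A_2}\leq M\sqrt{\abs S/\pi}\leq\epsilon/2$. On $S$ the field $A_1-A_2$ is curl-free, so it is the gradient of some $\theta\in C^1(S)$. This proves (iv).

It remains to enclose the part of $K$ which is hit by $C$. The set $K\cap C$ is a compact subset of $Z\setminus F$. In a compact Hausdorff space every component is the intersection of the clopen sets which contain it. Hence each point of $Z\setminus F$ has a clopen neighborhood in $Z$ which is disjoint from $F$. Finitely many of these cover $K\cap C$; call their union $K_0$. Then $K_0\subset K\cap Q$ is compact, and $K\setminus K_0$ is closed and disjoint from the compact set $C\cup K_0$. Choose $\eta\in C_c^\infty(\RM^2,[0,1])$ equal to $1$ in a neighborhood of $C\cup K_0$ and to $0$ in a neighborhood of $K\setminus K_0$. Define
$$\zeta=(1-\eta)(1-1_{G_0}).$$
The function $1_{G_0}$ is locally constant on $\Omega$, and the support of $\nabla\eta$ is compact and disjoint from $K$. This gives (i). Property (ii) holds on the neighborhood ${\rm int}\{\eta=0\}\cup(Q\cap{\rm int}\{\eta=1\})$ of $K$. Finally $(\Omega\cap Q)\setminus S\subset C\cup G_0$, which gives (iii).
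\end{proof}

\subsection{Vanishing of the correction}

\begin{proposition}\label{prop:vanishing}
Let $\hat H$ be a reciprocal realization on an open set $\Omega\subset\RM^2$. Assume that $\spec_\loc(\hat H)$ does not meet $\Delta=(1-\gamma,1+\gamma)$, where $0<\gamma\leq1$, and let $a=g(\hat H)$ with $g$ as in Section~\ref{sec:invariants}. Let $t:\RM^2\to[0,1]$ be $\delta$-Lipschitz with $\delta=\gamma/(120\pi)$. Let $\varphi$ be a Lipschitz function with $\abs\varphi\leq2$ and compact support in a bounded open rectangle $Q$, such that
\begin{equation}\label{eq:phi}
\varphi=(e^{2\pi\imath t}-1)1_Q\qquad\text{near }\partial\Omega .
\end{equation}
Then $1+\varphi a$ is Fredholm with index zero.
\end{proposition}
\begin{proof}
We work in $\Bb/\Aa$ and denote functions and their images by the same symbol. Since $\Bb(\{0\})\cap\Aa=\KM$, the ideal $\Jj=\pi(\Bb(\{0\}))$ is a subalgebra of the Calkin algebra. Invertible elements of $1+\Jj$ therefore have a Fredholm index. Let $p=\pi(a)$ and $\bar p=\pi(\bar a)$. We must show that $1+\varphi p$ is invertible with index zero.

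By Lemma~\ref{lem:rellich}, a bounded function which vanishes near $\partial\Omega$ annihilates $p$ and $\bar p$. Near $\partial\Omega$ we have $\abs{\nabla\varphi}\leq2\pi\delta$. Hence Lemmas~\ref{lem:comparison}(i) and~\ref{lem:sylvester} show that the commutators of $p$ and $\bar p$ with $\varphi$, with $\bar\varphi$, and with $e^{2\pi\imath\lambda t}$ for $\abs\lambda\leq1$ have norm at most
$$\kappa=6\pi\delta/\gamma=\tfrac1{20}.$$

\emph{Step 1: the index is odd under time reversal.} Since $\abs{1+\varphi}=1$ near $\partial\Omega$,
\begin{equation}\label{eq:inverse}
(1+\varphi p)(1+\bar\varphi p)=1+(\abs{1+\varphi}^2-1)p+\varphi[p,\bar\varphi]p=1+\varphi[p,\bar\varphi]p .
\end{equation}
This is within $2\kappa$ of $1$, and so is the product in the other order. Thus $1+\varphi p$ has an inverse of norm at most $6$, and $\Ind(1+\bar\varphi p)=-\Ind(1+\varphi p)$. Complex conjugation preserves the Fredholm index, so
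\begin{equation}\label{eq:odd}
\Ind(1+\varphi\bar p)=-\Ind(1+\varphi p).
\end{equation}

\emph{Step 2: the enclosed part does not contribute.} Apply Lemma~\ref{lem:gauge} with $\epsilon=\pi\delta/2$. The gradient of $\zeta$ has compact support in $\Omega$, so $\zeta$ commutes with $p$ and $\bar p$ by Lemma~\ref{lem:comparison}(i). As $\zeta^2-\zeta$ vanishes near $\partial\Omega$, the elements $\zeta p$ and $(1-\zeta)p$ are mutually orthogonal projections. They obey the same commutator bounds as $p$, so the calculation \eqref{eq:inverse} applies to them as well. Moreover
$$1+\varphi p=(1+\varphi\zeta p)\big(1+\varphi(1-\zeta)p\big).$$
By \eqref{eq:phi} and Lemma~\ref{lem:gauge}(ii), the second factor is the value at $\lambda=1$ of
$$1+(e^{2\pi\imath\lambda t}-1)(1-\zeta)p,\qquad0\leq\lambda\leq1 .$$
This path starts at $1$. It consists of invertible elements by the calculation \eqref{eq:inverse}, and it lies in $1+\Jj$ because $1-\zeta$ has bounded support. The same argument applies to $\bar p$. Therefore
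\begin{equation}\label{eq:discard}
\Ind(1+\varphi p)=\Ind(1+\varphi\zeta p),\qquad\Ind(1+\varphi\bar p)=\Ind(1+\varphi\zeta\bar p).
\end{equation}

\emph{Step 3: on the remaining part, time reversal is almost a gauge transformation.} Let $u$ equal $e^{2\imath\theta}$ on $S$ and $1$ elsewhere, and put $f=\varphi\zeta u$. The product $\varphi\zeta$ vanishes in a neighborhood of each point of $\Omega\setminus S$, by Lemma~\ref{lem:gauge}(iii) and because $\varphi$ has compact support in $Q$. As $\nabla\theta$ is bounded, $f$ belongs to $W^{1,\infty}(\Omega)$. Near $\partial\Omega$,
$$\abs{\nabla f-2\imath Af}\leq\abs{\nabla\varphi}+2\abs\varphi\,\epsilon\leq4\pi\delta .$$
Lemmas~\ref{lem:comparison}(ii) and~\ref{lem:sylvester} give $\norm{f\bar p-pf}\leq2\kappa$. Consequently
$$\norm{u(1+\varphi\zeta\bar p)u^*-(1+\varphi\zeta p)}\leq\norm{f\bar p-pf}+\norm{[p,\varphi]}\leq3\kappa<\tfrac16 .$$
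The inverse of $1+\varphi\zeta p$ has norm at most $6$. So the segment between these two elements of $1+\Jj$ consists of invertibles, and $\Ind(1+\varphi\zeta\bar p)=\Ind(1+\varphi\zeta p)$. Together with \eqref{eq:discard} and \eqref{eq:odd} this shows that $\Ind(1+\varphi p)$ equals its own negative.
\end{proof}

\subsection{Hatsugai's relation}

\begin{theorem}\label{th:hatsugai}
Let $\Omega\subset\RM^2$ be any open set, $Y\supset\partial\Omega$ a closed set, and $W$ transversal to $Y$. Let $\hat H$ be a reciprocal realization on $\Omega$ which coincides with $H$ on $\Omega\setminus Y$. Then
$$\sigma_e=\sigma_b\qquad\text{for every }E\notin\spec(H)\cup\spec_\loc(\hat H).$$
Every gap of $H$ with $\sigma_b\neq0$ is contained in the essential spectrum of $\hat H$.
\end{theorem}
\begin{proof}
Dilations preserve the class of reciprocal realizations, the algebras and the indices, so we may assume $E=1$ and $\Delta=(1-\gamma,1+\gamma)$ with $\gamma\leq1$. Take a switch function $t$ whose Lipschitz constant is small enough for Propositions~\ref{prop:correction} and~\ref{prop:vanishing}, and let $v=e^{2\pi\imath t}$. Let $\psi:\RM^2\to[0,1]$ be Lipschitz, equal to $1$ on $N_1(Y)$ and to $0$ outside of $N_2(Y)$. By transversality, $\varphi=(v-1)\psi$ has compact support in some open square $Q$. It satisfies \eqref{eq:phi}.

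By Lemma~\ref{lem:rellich} we have $(1-\psi)a\in\Aa$, so $\psi a$ is a lift of $\pi(a)$ to $\Bb(Y)$. Proposition~\ref{prop:correction} and its proof give $\sigma_e-\sigma_b=\Ind(1+\varphi a)$. This vanishes by Proposition~\ref{prop:vanishing}.

Suppose finally that an energy $E$ in a bulk gap is not in the essential spectrum of $\hat H$. For small $\Delta$ the operator $e^{-2\pi\imath a}-1$ then has finite rank, so $\sigma_b=\sigma_e=0$.
\end{proof}

Theorem~\ref{th:A} is the case $Y=\{\abs{x_2}\leq1\}$, $W=\{x_1>0\}$. For Neumann conditions on a general open set one can take $Y=\partial\Omega$.

\begin{remark}
The local essential spectrum may cut a bulk gap into many intervals. No homotopy argument relates the edge indices on different intervals, and yet the theorem shows that they are all equal.
\end{remark}

\subsection{Finite samples}

On a closed edge every cut is crossed in both directions and the indices above vanish. The constants in Proposition~\ref{prop:vanishing} do not depend on the domain, however, and this allows a cut of finite length.

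\begin{theorem}\label{th:finite}
There is an absolute constant $C$ with the following property. Let $\hat H$ be a reciprocal realization on an open set $\Omega\subset\RM^2$ which coincides with $H$ on an open disc of radius $\varrho$ contained in $\Omega$. Suppose that $\RM^2\setminus\Omega$ also contains a disc of radius $\varrho$. If $E\notin\spec(H)$ and the Fermi projection has $\Ch(P)\neq0$, then
$$\dist\big(E,\spec(\hat H)\cup\spec(H)\big)\leq C\sqrt E/\varrho .$$
\end{theorem}
\begin{proof}
After a dilation $E=1$. Let $\gamma$ be the distance in question. Since $P\neq0$ we have $\gamma\leq1$. We assume that $\gamma\varrho$ is large and show that $\Ch(P)=0$. Let $\hat P$ be the spectral projection of $\hat H$ for $[0,1]$.

Choose coordinates in which the first disc has center $(0,0)$ and the second has center $(0,L)$, so $L\geq2\varrho$. Let $t$, $\beta_0$ and $\beta_1$ be the truncations to $[0,1]$ of
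$$\tfrac12+2x_1/\varrho,\qquad 4x_2/\varrho-1,\qquad4(L-x_2)/\varrho-1 .$$
Put
$$\varphi_b=(e^{2\pi\imath t}-1)\beta_0,\qquad\varphi=\varphi_b\beta_1,\qquad T_b=1+\varphi_bP,\qquad T=1+\varphi\hat P .$$
Let $D_0$ and $D_1$ be the closed discs of radius $2\varrho/3$ around the two centers. They do not meet $\partial\Omega$. Outside of them, \eqref{eq:phi} holds with $Q=(-\varrho/2,\varrho/2)\times(0,L)$. Proposition~\ref{prop:vanishing} therefore gives $\Ind\,T=0$.

For $Y=\{x_2=0\}$, the operator $\beta_0P$ differs from the compression of $P$ to the upper half-plane by an element of $\Ee$. Lemmas~\ref{lem:comparison} and~\ref{lem:sylvester} provide the commutator bound required in Lemma~\ref{lem:laughlin}. Hence $\Ind\,T_b=\Ch(P)$.

It remains to see that these two indices agree. Let $c:\RM^2\to[0,1]$ be $6/\varrho$-Lipschitz, equal to $1$ on $D_0$ and supported in $\{\abs x\leq5\varrho/6\}$. The functions $v=1+\varphi$ and $v_b=1+\varphi_b$ agree on the support of $c$, and
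\begin{equation}\label{eq:lower}
\abs v^2+c^2\geq1\ \text{ on }\Omega,\qquad\abs{v_b}^2+c^2\geq1\ \text{ on }\RM^2 .
\end{equation}
The operator $K=cP$ is compact. Consider
$$M=\begin{pmatrix}T&-K\\K^*&T_b^*\end{pmatrix}.$$
Write $\approx$ for equality up to an operator whose norm is at most an absolute constant times $(\gamma\varrho)^{-1}$. By Lemmas~\ref{lem:comparison} and~\ref{lem:sylvester}, the functions $v,v_b,c$ commute with $P$ and $\hat P$ up to such errors, and $cP\approx\hat Pc$. Hence $T^*K\approx\bar vK=\bar v_bK\approx KT_b^*$, and likewise $TK\approx KT_b$. It follows that
$$M^*M\approx MM^*\approx\begin{pmatrix}1-\hat P+\hat P(\abs v^2+c^2)\hat P&0\\0&1-P+P(\abs{v_b}^2+c^2)P\end{pmatrix}.$$
The right-hand side is at least $1$ by \eqref{eq:lower}. So $M$ is invertible once $\gamma\varrho$ exceeds an absolute constant. As $M$ is a compact perturbation of $T\oplus T_b^*$, we obtain $\Ch(P)=\Ind\,T_b=\Ind\,T=0$.
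\end{proof}

\section{Examples}\label{sec:examples}

We now take $V=0$ and a constant magnetic field $B>0$. The spectrum of $H$ consists of the Landau levels $B,3B,5B,\dots$, and every gap above the first level has non-zero Chern number.

\subsection{A boundary condition which is not reciprocal}

The following example is known. It is, up to a constant, one block of the square of the zigzag Dirac operator studied in \cite{BCLRS}. Let $D_j=-\imath\partial_j-A_j$, and give $\mathfrak d=D_1+\imath D_2$ its maximal domain on the half-plane. Then $\hat H=\mathfrak d^*\mathfrak d+B$ is a positive self-adjoint extension of the Landau Hamiltonian, and its form domain is invariant under $W^{1,\infty}$. The adjoint $\mathfrak d^*$ is the closure of $D_1-\imath D_2$ on test functions, so $\mathfrak d\mathfrak d^*\geq2B$. Hence $\hat H$ has no spectrum in $(B,3B)$. Thus locality and positivity do not suffice in Theorem~\ref{th:hatsugai}, even for a straight boundary.

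\subsection{A Neumann slab without edge states}

Denote the coordinates of $\RM^3$ by $(x,y,z)$ and let $A=(-By,0,0)$. The Neumann realization on an open set $\Omega\subset\RM^3$ is defined by the form $\norm{(\nabla-\imath A)u}^2$ on its maximal domain. On a flat slab of thickness $h_0$ with $\pi^2/h_0^2>E$, its Fermi projection is that of the planar Landau Hamiltonian, tensored with the projection onto the constants in $z$. It therefore has the same Chern number.

\begin{theorem}\label{th:slab}
Let $h_*>0$, and let $E>0$ not be a Landau level. There are $D>0$, $0<h_0<\min(h_*,\pi/\sqrt E)$ and a connected open set
$$\Omega\subset\RM\times(-D,\infty)\times(-h_*,h_*),$$
periodic in $x$ and equal to the slab $\{\abs z<h_0/2\}$ in the region $y>D$, such that $E$ is not in the spectrum of the Neumann realization on $\Omega$.
\end{theorem}

The construction is a geometric version of the Eilenberg swindle. We cut the missing half of the Landau plane into strips and stack them with decreasing thickness. To get from the end of one strip to the beginning of the next, the sheet has to run backwards, and there it would see the opposite field. We prevent this by slitting the returning part into narrow ribbons. Each ribbon carries one flux quantum, and its length is close to a multiple of the wavelength at energy $E$. The ribbons then copy the wave function from one strip to the next, much as wire-medium lenses transfer images \cite{BSI}.

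We call a bounded Hermitian form $\mathfrak t$ on a Hilbert space \emph{non-degenerate with constant $c>0$} if $\sup_{\norm{\psi'}\leq1}\abs{\mathfrak t(\psi',\psi)}\geq c\norm\psi$ for all $\psi$. Non-degeneracy survives perturbations of norm less than $c$. If $q$ is a closed non-negative form and $q-E$ is non-degenerate on the form domain, for any equivalent norm, then $E$ is in the resolvent set of the associated operator.

By a dilation we may assume $B=1$. Put $k=\sqrt E$. Constants $C,c>0$ depend only on $E$, while $C_\vartheta,c_\vartheta$ may also depend on the parameter $\vartheta$ introduced next.

\subsubsection{The folded surface}

Let $0<\vartheta<\pi/2$ and $0<d<1$. Put $L=2\pi/d$ and choose $\ell$ with
$$L+1\leq\ell<L+1+2\pi/k,\qquad k\ell\in\vartheta+2\pi\ZM .$$
Then $\ell\leq C/d$. Fix $0<r<\min(h_*/8,1/(2\pi))$. For $n\geq0$ set
$$r_n=\frac r{(n+1)^2},\qquad\lambda_n=\frac{\ell-L-2\pi r_n}4>0,\qquad s_n=n(\ell+L),\qquad z_n=4\sum_{j<n}r_j .$$
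We define a $C^{1,1}$ curve $\Gamma(s)=(y(s),z(s))$, parametrized by arc length $s\in\RM$, from the following pieces.
\begin{enumerate}
\item[(a)] \emph{Sheet $0$.} For $s\leq0$ let $\Gamma(s)=(-s,0)$.
\item[(b)] \emph{Return $n$.} On $[s_n,s_n+\ell]$ the curve leads from $(0,z_n)$ to $(L,z_{n+1})$. It runs a distance $\lambda_n$ in the direction of decreasing $y$ and turns upwards through a semicircle of radius $r_n$. It then runs a distance $L+2\lambda_n$ in the direction of increasing $y$, turns upwards through a second such semicircle, and runs a distance $\lambda_n$ in the direction of decreasing $y$.
\item[(c)] \emph{Sheet $n+1$.} On $[s_n+\ell,s_{n+1}]$ let $\Gamma(s)=(s_{n+1}-s,z_{n+1})$.
\end{enumerate}
Let $\Sigma$ be the $(x,s)$-plane with the slits $\{x\}\times[s_n,s_n+\ell]$ removed, for all $n\geq0$ and $x\in d(\ZM+\frac12)$. It is connected, and each return consists of ribbons of width $d$ centered at the points $x=jd$. On $\Sigma$ we consider the form
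$$\mathfrak t_\Sigma[\psi]=\int_\Sigma\abs{(\partial_x+\imath y(s))\psi}^2+\abs{\partial_s\psi}^2-E\abs\psi^2$$
with its maximal domain.

\begin{lemma}\label{lem:surface}
If first $\vartheta$ and then $d$ are chosen small enough, then $\mathfrak t_\Sigma$ is non-degenerate.
\end{lemma}
\begin{proof}
\emph{Step 1: unfolding.} On sheet $n$ use the coordinate $\hat y=y(s)-nL$ and put $u(x,\hat y)=e^{\imath nLx}\psi(x,s)$. Then $(\partial_x+\imath\hat y)u=e^{\imath nLx}(\partial_x+\imath y)\psi$. The sheets thus assemble to the whole $(x,\hat y)$-plane, cut along the lines $\hat y=-nL$ with $n\geq0$. They contribute the Landau form
$$\mathfrak l[u]=\norm u_1^2-(E+1)\norm u^2,\qquad\norm u_1^2=\norm u^2+\norm{(\partial_x+\imath\hat y)u}^2+\norm{\partial_{\hat y}u}^2,$$
with derivatives taken away from the cuts. Define the traces $\phi_n^\pm(x)=e^{-\imath nLx}u(x,-nL\pm0)$. Regarded as elements of $\bigoplus_nL^2(\RM)$, they satisfy
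\begin{equation}\label{eq:trace}
\norm{\phi^\pm}\leq C\norm u_1 .
\end{equation}

On the $j$-th ribbon of return $n$ use the coordinates $\xi=x-jd\in(-\frac d2,\frac d2)$ and $s-s_n\in(0,\ell)$, and put $v=e^{\imath y(s)\xi}\psi$. The ribbon contributes
\begin{equation}\label{eq:ribbon}
\norm{\partial_\xi v}^2+\norm{(\partial_s-\imath y'(s)\xi)v}^2-E\norm v^2 .
\end{equation}
At the first end of the ribbon $y=0$, so $v=\psi=\phi_n^+$. At the second end $y=L$, and $Ld=2\pi$ gives $v=e^{\imath Lx}\psi=\phi_n^-$. The domain of $\mathfrak t_\Sigma$ therefore consists of all pairs $(u,v)$ with $\norm u_1+\norm v_{H^1}<\infty$ such that $v$ has the end values $\phi^+$ and $\phi^-$. Here and below, norms of $v$ refer to the direct sum over all ribbons.

\emph{Step 2: the field in the ribbons is negligible.} Let $\langle\cdot\rangle$ denote the mean over $\xi$, and write $v=\langle v\rangle+v^\perp$ and $\phi^\pm=\langle\phi^\pm\rangle+\phi^{\pm,\perp}$. As $\sin k\ell=\sin\vartheta\neq0$, there is a unique solution $v^h$ of $-\partial_s^2v^h=Ev^h$ with the end values $\langle\phi^\pm\rangle$. Thus
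$$v=v^h+v^D+v^\perp,$$
where $v^D$ is independent of $\xi$ and vanishes at both ends. The explicit solution and \eqref{eq:trace} give $\norm{v^h}_{H^1}^2\leq C_\vartheta\ell\norm u_1^2$. The independent variables are now $v^D$ and the pair $X=(u,v^\perp)$, where $v^\perp$ has the end values $\phi^{\pm,\perp}$. We use the norms
$$\norm X^2=\norm u_1^2+\norm{v^\perp}_{H^1}^2,\qquad\norm\psi_*^2=\norm X^2+\ell^{-1}\norm{v^D}_{H^1}^2 .$$
For fixed $\vartheta$ and $d$, the second one is equivalent to the form norm. Note that $\norm{\langle v\rangle}_{H^1}\leq C_\vartheta\sqrt\ell\,\norm\psi_*$.

Let $\mathfrak t_0$ be the form obtained by deleting $\imath y'\xi$ from \eqref{eq:ribbon}. We have $\abs{y'\xi}\leq d/2$. Moreover, the terms of $\mathfrak t_\Sigma-\mathfrak t_0$ which are linear in $\xi$ vanish when both arguments are independent of $\xi$. Hence
\begin{equation}\label{eq:error}
\abs{(\mathfrak t_\Sigma-\mathfrak t_0)(\psi',\psi)}\leq C_\vartheta\big(d^2\ell+d\sqrt\ell\,\big)\norm{\psi'}_*\norm\psi_*\leq C_\vartheta\sqrt d\,\norm{\psi'}_*\norm\psi_* .
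\end{equation}
It is therefore enough to show, for some fixed $\vartheta$, that $\mathfrak t_0$ is non-degenerate for $\norm\cdot_*$ with a constant which is independent of small $d$.

The three parts of $v$ are orthogonal for the field-free ribbon form. Evaluating that form on $v^h$ yields
$$\mathfrak t_0[\psi]=\mathfrak s[X]+\big(\norm{\partial_sv^D}^2-E\norm{v^D}^2\big),$$
where, with $J=\norm{\langle\phi^+\rangle-\langle\phi^-\rangle}$,
\begin{equation}\label{eq:s}
\mathfrak s[X]=\mathfrak l[u]+\frac k{\sin\vartheta}J^2-k\tan\frac\vartheta2\,\big(\norm{\langle\phi^+\rangle}^2+\norm{\langle\phi^-\rangle}^2\big)+\norm{\nabla v^\perp}^2-E\norm{v^\perp}^2 .
\end{equation}
The Dirichlet wave numbers $\mu\in\frac\pi\ell\NM$ satisfy $\abs{\mu-k}\geq\vartheta/\ell$, so $\abs{\mu^2-E}\geq c_\vartheta\ell^{-1}(1+\mu^2)$. Thus the form in $v^D$ is non-degenerate with constant $c_\vartheta$. It remains to treat $\mathfrak s$.

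\emph{Step 3: the ribbons close the cuts.} The Poincar\'e inequality in $\xi$, followed by the trace inequality in $s$, gives
\begin{equation}\label{eq:poincare}
\norm{v^\perp}\leq\tfrac d\pi\norm{\partial_\xi v^\perp},\qquad\norm{\phi^{\pm,\perp}}^2\leq2\norm{v^\perp}\norm{\partial_sv^\perp}+\ell^{-1}\norm{v^\perp}^2\leq Cd\,\norm X^2 .
\end{equation}
Put $N^2=\norm X^2+J^2/\vartheta$, and let $F$ be the norm of the functional $\mathfrak s(\cdot,X)$. For small $\vartheta$ and $d$, relations \eqref{eq:trace}, \eqref{eq:s} and \eqref{eq:poincare} imply $\mathfrak s[X]+(E+1)\norm u^2\geq cN^2$. Therefore
\begin{equation}\label{eq:garding}
N\leq C(F+\norm u).
\end{equation}

We estimate $\norm u$ by duality. Let $\tilde u=(H-E)^{-1}u$, where $H$ is the Landau Hamiltonian of the uncut plane. This function and its magnetic derivatives up to second order have norm at most $C\norm u$. Hence its traces $\tilde\phi_n(x)=e^{-\imath nLx}\tilde u(x,-nL)$ satisfy
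$$\sum_n\Big(\norm{\tilde\phi_n}_{H^1(\RM)}^2+\norm{\partial_{\hat y}\tilde u(\cdot,-nL)}^2\Big)\leq C\norm u^2 .$$
On each ribbon let $\tilde v^\perp$ be $\tilde\phi^\perp(\xi)$ times the piecewise linear function of $s$ which is $1$ at both ends and vanishes at distance at least $d$ from them. By the Poincar\'e inequality
$$\norm{\tilde v^\perp}_{H^1}^2\leq C\big(d\norm{\partial_x\tilde\phi}^2+d^{-1}\norm{\tilde\phi^\perp}^2\big)\leq Cd\,\norm u^2 .$$
So $\tilde X=(\tilde u,\tilde v^\perp)$ is an admissible pair with $\norm{\tilde X}\leq C\norm u$. Integration by parts between the cuts and \eqref{eq:poincare} show that
$$\big\lvert\mathfrak l(\tilde u,u)-\norm u^2\big\rvert\leq C\norm u\,\norm{\phi^+-\phi^-}\leq C\norm u\,(\sqrt\vartheta+\sqrt d\,)N .$$
The second term of \eqref{eq:s} does not contribute to $\mathfrak s(\tilde X,X)$, because $\tilde u$ has no jumps. The remaining terms contribute at most $C(\vartheta+\sqrt d\,)\norm uN$. Since $\abs{\mathfrak s(\tilde X,X)}\leq CF\norm u$, we conclude that
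$$\norm u\leq CF+C(\sqrt\vartheta+\sqrt d\,)N .$$
Inserting this into \eqref{eq:garding} gives $\norm X\leq N\leq CF$ for all sufficiently small $\vartheta$ and $d$. Fix such a $\vartheta$. Then $\mathfrak t_0$ is non-degenerate uniformly in small $d$, and \eqref{eq:error} completes the proof.
\end{proof}

\subsubsection{Thickening the surface}

\begin{proof}[Proof of Theorem~\ref{th:slab}]
Fix $\vartheta$ and $d$ as in Lemma~\ref{lem:surface}. Given a small $\epsilon>0$, put
$$h(s)=h_0\,e^{-\epsilon\max(s,0)},$$
with $h_0>0$ so small that $h(s_n)\leq\epsilon r_{n+1}$ for all $n\geq0$. This is possible because $r_n$ decays only polynomially. Let $\nu$ be a continuous unit normal of $\Gamma$, and define the curvature $\varkappa$ by $\nu'=-\varkappa\Gamma'$. Then $h$, $\abs{h\varkappa}$ and $\abs{h'/h}$ are all at most $\epsilon$. Set
$$\Phi(x,s,\tau)=\big(x,\ \Gamma(s)+\tau h(s)\nu(s)\big),\qquad\Omega=\Phi\big(\Sigma\times(-\tfrac12,\tfrac12)\big).$$
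The horizontal pieces of $\Gamma$ lie at the heights $z_n$ and $z_n+2r_n$, and their thickness is small compared with the distance to the neighboring heights. Each semicircle joins two neighboring heights, alternately on the left and on the right. Hence $\Phi$ is injective, and it is locally bi-Lipschitz. The set $\Omega$ is open, connected and $d$-periodic in $x$, and it has the asserted shape with $D=\ell+1$.

For a function $U$ on $\Omega$ put $\Psi=h^{1/2}\,U\circ\Phi$. The Jacobian of $\Phi$ is $h(1-\tau h\varkappa)$. In the orthonormal frame formed by the $x$-direction, $\Gamma'$ and $\nu$, the components of $h^{1/2}(\nabla-\imath A)U$ are
$$\big(\partial_x+\imath y(s)+\imath\tau h\nu_y\big)\Psi,\qquad\frac1{1-\tau h\varkappa}\Big(\partial_s-\frac{h'}{2h}-\tau h'\,h^{-1}\partial_\tau\Big)\Psi,\qquad h^{-1}\partial_\tau\Psi .$$
Consider on $\Sigma\times(-\frac12,\frac12)$ the product form and its norm
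$$\mathfrak t_h[\Psi]=\int\abs{(\partial_x+\imath y(s))\Psi}^2+\abs{\partial_s\Psi}^2+h^{-2}\abs{\partial_\tau\Psi}^2-E\abs\Psi^2,\qquad\norm\Psi_h^2=\mathfrak t_h[\Psi]+(E+1)\norm\Psi^2 .$$
By the formulas above, $U\mapsto\Psi$ identifies the two maximal form domains. With respect to $\norm\cdot_h$, the form $\norm{(\nabla-\imath A)U}^2-E\norm U^2$ differs from $\mathfrak t_h$ by a form of norm at most $C\epsilon$.

The mean of $\Psi$ over $\tau$ and its complement are orthogonal both for $\mathfrak t_h$ and for $\norm\cdot_h$. On the mean, $\mathfrak t_h$ equals $\mathfrak t_\Sigma$ and the norm does not involve $h$. On the complement $\norm\Psi\leq h_0\pi^{-1}\norm\Psi_h$, so $\mathfrak t_h[\Psi]\geq\frac12\norm\Psi_h^2$ for small $\epsilon$. Thus $\mathfrak t_h$ is non-degenerate with a constant which is independent of $\epsilon$. For small $\epsilon$ the Neumann form on $\Omega$, shifted by $E$, is therefore non-degenerate as well.
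\end{proof}

\begin{remark}
The domain of Theorem~\ref{th:slab} has a flat bulk on one side and an empty half-space on the other, so the analogues of Theorems~\ref{th:hatsugai} and~\ref{th:finite} both fail for it. The step which breaks down is Lemma~\ref{lem:gauge}. Arbitrarily close to the plane at which the sheets accumulate there are loops with a fixed non-trivial flux, and no compact subset of $\Omega$ cuts them off.
\end{remark}

\appendix

\section{Two expressions for the index pairing}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:laughlin}]
Let $v=e^{2\pi\imath t}$. Then
$$\big(1+(v-1)a\big)\big(1+(\bar v-1)a\big)=1+\abs{v-1}^2(a^2-a)+(v-1)[a,\bar v]a .$$
The second term is compact by \eqref{eq:compact}, and the third has norm at most $\frac12$. The same holds for the other order, so $1+(v-1)a$ is Fredholm. The $\delta$-Lipschitz switch functions form a convex set, hence the index does not depend on $t$.

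Take switch functions $t_n$ whose Lipschitz constants tend to zero. Let $\Cc$ be the Calkin algebra. The constant sequence $a$ and the sequence $(t_n)$ define positive contractions $\alpha$ and $\tau$ in $\ell^\infty(\NM,\Cc)/c_0(\NM,\Cc)$. They commute by (B2), and $(\alpha^2-\alpha)(\tau^2-\tau)=0$ by \eqref{eq:compact}. Their joint spectrum therefore lies in the boundary of the unit square. On that boundary the functions
$$F_1=1+(e^{2\pi\imath\tau}-1)\alpha,\qquad F_2=1+(e^{2\pi\imath\alpha}-1)\tau$$
have modulus one. The first is constant except on the side $\alpha=1$, and the second except on the side $\tau=1$. Their winding numbers are $+1$ and $-1$, so $F_1F_2=e^{\imath f}$ for a continuous real function $f$. Lifting $f(\alpha,\tau)$ to a sequence of self-adjoint elements, we see that
$$\big(1+(e^{2\pi\imath t_n}-1)a\big)\big(1+(e^{2\pi\imath a}-1)t_n\big)$$
has index zero for large $n$. By \eqref{eq:compact} the second factor is a compact perturbation of $1_We^{2\pi\imath a}1_W+1-1_W$, whose index is $-\sigma(a)$.
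\end{proof}

\begin{lemma}
The integer $\Ch(P)$ is unchanged by translations and rotations of the coordinates.
\end{lemma}
\begin{proof}
Let $\Omega$ and $W$ be half-planes whose boundary lines cross. A translation or a small rotation of $W$ changes $1_W$ on a set which meets every $N_r(\partial\Omega)$ in a bounded set. The operator defining $\sigma(a_b)$ then changes by a compact operator. In the same way, a translation or a small rotation of $\Omega$ changes the operator $1+(e^{2\pi\imath t}-1)a_b$ of Lemma~\ref{lem:laughlin} by a compact operator. Every orientation-preserving rigid motion of the pair is a finite succession of such steps.
\end{proof}

\end{document}
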